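\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Elementary diagonalization with Morse term]
{An elementary diagonalization of the lattice hyperbolic Ruijsenaars-Schneider system with Morse term}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Van Diejen and Emsiz diagonalized the lattice hyperbolic Ruijsenaars-Schneider Hamiltonian with Morse term by specializing the Pieri and norm formulas for the Macdonald-Koornwinder polynomials. We give a short proof of their theorem that starts from the weight function and assumes no result on Macdonald or Macdonald-Koornwinder polynomials. The eigenvalue equation follows from one commutator identity, by induction on the number of particles. The Plancherel weights and their normalization are derived as well.
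\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
The eigenfunctions of the hyperbolic Ruijsenaars-Schneider system on the lattice are Macdonald polynomials \cite{rui:factorized}. Van Diejen and Emsiz \cite[Thm.~1]{die-ems:spectrum} found that multivariate continuous dual $q$-Hahn polynomials take their place once the Morse term of \cite{die:difference} is switched on. Their proof quotes the Pieri formula and the norm formula for the Macdonald-Koornwinder polynomials \cite{koo:askey-wilson,die:properties}, and these two formulas carry all the difficulty.

The derivations known to us obtain the Pieri formula from, or together with, the duality between the variable and the degree. Van Diejen \cite{die:self-dual} settled the self-dual case by means of $n$ commuting difference operators, and Sahi \cite{sah:nonsymmetric} proved duality in general with the double affine Hecke algebra. Other routes use Baker-Akhiezer functions \cite{cha:macdonald} or interpolation polynomials \cite{oko:bc,rai:bcn}. Closest in spirit to the present note is Rains' proof of the evaluation and norm formulas by adjointness and induction on $n$ \cite{rai:difference}. It employs difference operators with $2^n$ terms and integral operators built on a multiple integral of Gustafson, and it refers to \cite{die:self-dual,oko:bc} for the passage to duality. These works concern polynomials with four Askey-Wilson parameters.

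In the Morse model one of the four parameters vanishes, and we show that this allows a direct proof. The derivative of Koornwinder's $q$-difference operator with respect to the missing parameter is a triangular operator. It differs from its adjoint by a multiple of the commutator of Koornwinder's operator with the spectral multiplier, so its off-diagonal matrix elements are essentially the coefficients we seek. Sending one variable to infinity then reduces the problem from $n$ to $n-1$ particles, and evaluation at a single point fixes the two coefficients that remain. Duality, higher commuting operators, Hecke algebras, interpolation polynomials and known integral evaluations are not needed.

Several ingredients are borrowed, although all are proved below. The arguments for triangularity and symmetry are Koornwinder's \cite{koo:askey-wilson}, and so is the use of the commutator to produce raising and lowering relations in one variable \cite{koo:structure}. The behavior of the polynomials as one variable tends to infinity is known (cf.\ the branching formula in \cite{die-ems:branching}). Evaluating a difference operator at a geometric progression, and reading off norms from a recurrence, are standard devices \cite[Ch.~VI.6]{mac:symmetric}, \cite{die:self-dual}. The total mass of the weight was first computed by Gustafson \cite{gus:generalization}; we recover it by the asymptotic method of \cite{rui:factorized,die:asymptotics}.

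Section \ref{sec2} states the theorem and reduces it to a Pieri formula and orthogonality relations. The commutator identity is established in Section \ref{sec3}. The Pieri formula is proved in Section \ref{sec4} and the norms are computed in Section \ref{sec5}.

\section{The lattice Hamiltonian and its eigenfunctions}\label{sec2}
Throughout, the parameters satisfy
\begin{equation}\label{domain}
q,t\in(0,1),\qquad a,b,c\in(-1,1)\setminus\{0\}.
\end{equation}
In the notation of \cite{die-ems:spectrum} one has $(a,b,c)=(\hat t_0,\hat t_1,\hat t_2)$, and the Morse couplings are $(t_0,t_1,t_2,t_3)=(bc/q,ac,ab,1)$. We write $(y)_m=\prod_{0\le l<m}(1-yq^l)$ and $(y_1,\ldots,y_k)_m=(y_1)_m\cdots(y_k)_m$.

\subsection{Hamiltonian}
Let $\Lambda$ be the set of integer vectors with $\lambda_1\ge\cdots\ge\lambda_n\ge0$, let $e_1,\ldots,e_n$ be the unit vectors, and put $\rho_j=(n-j)\log_q t$. With $\lambda\in\Lambda$ we always associate the numbers $z_j=t^{n-j}q^{\lambda_j}$, and we set
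\[
\pi_j(z;s)=\prod_{k\ne j}\frac{z_j-sz_k}{z_j-z_k}.
\]
The Hamiltonian acts on functions $f:\rho+\Lambda\to\mathbb{C}$ by
\begin{equation}\label{H}
(Hf)(\rho+\lambda)=\sum_{j=1}^n\sum_{\pm}v_j^\pm(\lambda)\bigl(f(\rho+\lambda\pm e_j)-f(\rho+\lambda)\bigr),
\end{equation}
where
\begin{align*}
v_j^+(\lambda)&=a^{-1}(1-abz_j)(1-acz_j)\,\pi_j(z;t^{-1}),\\
v_j^-(\lambda)&=a\,(1-bcz_j/q)(1-z_j)\,\pi_j(z;t).
\end{align*}
We have $z_j\le tz_{j+1}$ with equality exactly when $\lambda_j=\lambda_{j+1}$, and $z_n\le1$ with equality exactly when $\lambda_n=0$. Hence
\begin{equation}\label{sign}
a\,v_j^\pm(\lambda)>0\quad\text{if }\lambda\pm e_j\in\Lambda,\qquad v_j^\pm(\lambda)=0\quad\text{otherwise}.
\end{equation}
Terms labeled by vectors outside $\Lambda$ are omitted from all sums.

\subsection{Multivariate continuous dual $q$-Hahn polynomials}
Put $x_j=e^{i\xi_j}$ and
\[
\hat\Delta=\frac1{(2\pi)^n}\prod_j\Bigl|\frac{(x_j^2)_\infty}{(ax_j,bx_j,cx_j)_\infty}\Bigr|^2
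\prod_{j<k}\Bigl|\frac{(x_jx_k,x_j/x_k)_\infty}{(tx_jx_k,tx_j/x_k)_\infty}\Bigr|^2 .
\]
Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\mathbb{A},\hat\Delta\,\mathrm{d}\xi)$, where $\mathbb{A}=\{\pi>\xi_1>\cdots>\xi_n>0\}$. The group $W$ of signed permutations permutes and inverts the $x_j$. It preserves $\hat\Delta$, and $\mathbb{A}$ is a fundamental domain for its action on the torus $\mathbb{T}=\{|x_1|=\cdots=|x_n|=1\}$.

Let $\mathcal{P}$ be the space of $W$-invariant Laurent polynomials with real coefficients. Its elements are real on $\mathbb{T}$, and it has the basis $m_\lambda=\sum_{\nu\in W\lambda}x^\nu$, $\lambda\in\Lambda$. Write $\mu\le\lambda$ if $\mu_1+\cdots+\mu_k\le\lambda_1+\cdots+\lambda_k$ for all $k$. The monic polynomial $p_\lambda\in\mathcal{P}$ is $m_\lambda$ minus its orthogonal projection onto the span of the $m_\mu$ with $\mu<\lambda$. The polynomials of \cite{die-ems:spectrum} are $P_\lambda=C_\lambda p_\lambda$, with
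\begin{equation}\label{C}
C_\lambda=\prod_j\frac{(at^{n-j})^{\lambda_j}}{(abt^{n-j},act^{n-j})_{\lambda_j}}
\prod_{j<k}\frac{(t^{k-j})_{\lambda_j-\lambda_k}}{(t^{k-j+1})_{\lambda_j-\lambda_k}} .
\end{equation}

\subsection{Diagonalization}
The Hilbert space $\ell^2(\rho+\Lambda,\Delta)$ has squared norm $\sum_\lambda|f(\rho+\lambda)|^2\Delta_\lambda$, where
\begin{align*}
\Delta_\lambda={}&\Delta_0\prod_j\frac{(abt^{n-j},act^{n-j})_{\lambda_j}}{(at^{n-j})^{2\lambda_j}(qt^{n-j},bct^{n-j})_{\lambda_j}}\\
&\times\prod_{j<k}\frac{1-t^{k-j}q^{\lambda_j-\lambda_k}}{1-t^{k-j}}\,
\frac{(t^{k-j+1})_{\lambda_j-\lambda_k}}{(qt^{k-j-1})_{\lambda_j-\lambda_k}},\\
\Delta_0={}&\prod_j\frac{(q,t^j,abt^{n-j},act^{n-j},bct^{n-j})_\infty}{(t)_\infty}.
\end{align*}
Finally, set
\[
u(y)=y+y^{-1},\qquad X=\sum_j u(x_j),\qquad \tau=(at^{n-1},\ldots,at,a),
\]
and
\[
\hat E=X-X(\tau)=\sum_j\bigl(2\cos\xi_j-at^{n-j}-a^{-1}t^{j-n}\bigr).
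\]
We use the same symbol for a function and for multiplication by it.

\begin{theorem}[{\cite[Thm.~1]{die-ems:spectrum}}]\label{main:thm}
For all parameters \eqref{domain}, the transform
\[
\boldsymbol{F}f=\sum_{\lambda\in\Lambda}f(\rho+\lambda)\Delta_\lambda P_\lambda
\]
is a unitary map from $\ell^2(\rho+\Lambda,\Delta)$ onto $L^2(\mathbb{A},\hat\Delta\,\mathrm{d}\xi)$, with inverse $(\boldsymbol{F}^{-1}\hat f)(\rho+\lambda)=\langle\hat f,P_\lambda\rangle$. The Hamiltonian \eqref{H} is bounded and self-adjoint on $\ell^2(\rho+\Lambda,\Delta)$, and
\[
H=\boldsymbol{F}^{-1}\circ\hat E\circ\boldsymbol{F}.
\]
\end{theorem}

\begin{proof}
In Sections \ref{sec3}--\ref{sec5} we prove that
\begin{subequations}
\begin{align}
\hat EP_\lambda&=\sum_{j=1}^n\sum_\pm v_j^\pm(\lambda)\bigl(P_{\lambda\pm e_j}-P_\lambda\bigr),\label{pieri}\\
\langle P_\lambda,P_\mu\rangle&=\delta_{\lambda\mu}\Delta_\lambda^{-1}.\label{ortho}
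\end{align}
\end{subequations}
The $P_\lambda$ span the symmetric polynomials in $\cos\xi_1,\ldots,\cos\xi_n$, which are dense by the Stone-Weierstrass theorem. So \eqref{ortho} shows that $\boldsymbol{F}$ is unitary with the stated inverse. For every $f\in\ell^2(\rho+\Lambda,\Delta)$, Eq.~\eqref{pieri} then gives
\[
(\boldsymbol{F}^{-1}\hat E\boldsymbol{F}f)(\rho+\lambda)=\langle\boldsymbol{F}f,\hat EP_\lambda\rangle=(Hf)(\rho+\lambda).
\]
Since $\hat E$ is real and bounded, $H$ is bounded and self-adjoint.
\end{proof}

The coefficients of $p_\lambda$ solve a linear system with a positive definite Gram matrix, so both sides of \eqref{pieri} and \eqref{ortho} are continuous on the domain \eqref{domain}. In proving these two identities we therefore assume from now on that \emph{$q,t,a$ are algebraically independent over $\mathbb{Q}$}.

\begin{remark}
In \cite{die-ems:spectrum} the prefactors $a^{\mp1}$ of $v_j^\pm$ are written as $(qt_0/t_1t_2)^{\pm1/2}$. We have taken the branch used in \cite[Rem.~2]{die-ems:spectrum}. For $a<0$, the positive root would replace $H$ by $-H$.
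\end{remark}

\section{Raising and lowering relations}\label{sec3}

\subsection{Two $q$-difference operators}
Let $T_j$ replace $x_j$ by $qx_j$, write $x^{-1}=(x_1^{-1},\ldots,x_n^{-1})$, and put
\[
V_j(x)=\frac{(1-ax_j)(1-bx_j)(1-cx_j)}{(1-x_j^2)(1-qx_j^2)}\prod_{k\ne j}\frac{u(tx_j)-u(x_k)}{u(x_j)-u(x_k)}.
\]
The factors of the product can also be written as
\begin{equation}\label{pair}
\frac{u(tx_j)-u(x_k)}{u(x_j)-u(x_k)}=\frac{(1-tx_jx_k)(1-tx_j/x_k)}{t\,(1-x_jx_k)(1-x_j/x_k)}.
\end{equation}
We define
\begin{equation}\label{YZ}
Y=\sum_{j=1}^n\sum_{\epsilon=\pm1}V_j(x^\epsilon)(T_j^\epsilon-1),\qquad
Z=\sum_{j=1}^n\sum_{\epsilon=\pm1}x_j^\epsilon\,V_j(x^\epsilon)(T_j^\epsilon-1).
\end{equation}
Up to a constant factor, $Y-dZ$ is Koornwinder's operator with parameters $a,b,c,d$.

\begin{lemma}\label{tri:lem}
The operators $Y$ and $Z$ preserve $\mathcal{P}$. Modulo the span of the $m_\mu$ with $\mu<\lambda$, one has $Ym_\lambda\equiv E_\lambda m_\lambda$ and $Zm_\lambda\equiv\zeta_\lambda m_\lambda$, where
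\[
E_\lambda=\sum_j(z_j^{-1}-t^{j-n}),\qquad \zeta_\lambda=-\frac{abc}{q}\sum_j(z_j-t^{n-j}).
\]
\end{lemma}

\begin{proof}
For $f\in\mathcal{P}$, the rational functions $Yf$ and $Zf$ are $W$-invariant. The pole of $V_j(x^\epsilon)$ at $qx_j^{2\epsilon}=1$ is canceled by a zero of $(T_j^\epsilon-1)f$. The other poles in $(\mathbb{C}^*)^n$ are at most simple and lie on the mirrors $x_j^2=1$ and $x_j=x_k^{\pm1}$, where an invariant function cannot have a simple pole. Thus $Yf,Zf\in\mathcal{P}$.

Take $x_j=R^{\sigma_j}$ with $\sigma_1>\cdots>\sigma_n>0$ linearly independent over $\mathbb{Q}$, so that distinct monomials have distinct growth rates as $R\to\infty$. In this limit $V_j(x^{-1})\to t^{j-n}$ and $x_jV_j(x)\to-abct^{n-j}/q$, whence $x^{-\lambda}Ym_\lambda\to E_\lambda$ and $x^{-\lambda}Zm_\lambda\to\zeta_\lambda$. This identifies the coefficients of $x^\lambda$, and shows that $\nu\cdot\sigma\le\lambda\cdot\sigma$ for every monomial $x^\nu$ that occurs. Letting $\sigma\to e_1+\cdots+e_k$ for each $k$ gives $\nu\le\lambda$.
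\end{proof}

\subsection{The commutator identity}
Since $u(qy)-u(y)=(q-1)(y-(qy)^{-1})$, we have
\begin{equation}\label{comm}
\frac{[Y,X]}{q-1}=\sum_{j,\epsilon}\Bigl(x_j^\epsilon-\frac1{qx_j^\epsilon}\Bigr)V_j(x^\epsilon)T_j^\epsilon .
\end{equation}

\begin{lemma}\label{adj:lem}
On $\mathcal{P}$, the operator $Y$ is symmetric and the adjoint of $Z$ is
\begin{equation}\label{adjoint}
Z^*=Z-\frac{[Y,X]}{q-1}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x_2,\ldots,x_n$ on the unit circle. As a function of $x_1$, the weight $\hat\Delta$ is a constant times $\gamma(x_1)\gamma(1/x_1)$, where
\[
\gamma(y)=\frac{(y^2)_\infty}{(ay,by,cy)_\infty}\prod_{k\ge2}\frac{(yx_k,y/x_k)_\infty}{(tyx_k,ty/x_k)_\infty}
\]
is holomorphic for $|y|\le1$. By \eqref{pair}, $V_1=t^{1-n}\gamma(qx_1)/\gamma(x_1)$. So $\hat\Delta V_1$ is a constant times $\gamma(qx_1)\gamma(1/x_1)$, which is holomorphic for $1\le|x_1|\le1/q$ and invariant under $x_1\mapsto1/(qx_1)$. This substitution interchanges $f$ and $T_1f$ for every $f\in\mathcal{P}$. By Cauchy's theorem,
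\[
\int_{\mathbb{T}}x_1^m\,f\,(T_1g)\,V_1\hat\Delta\,\mathrm{d}\xi=\int_{\mathbb{T}}(qx_1)^{-m}(T_1f)\,g\,V_1\hat\Delta\,\mathrm{d}\xi
\qquad(f,g\in\mathcal{P},\ m=0,1).
\]
When inner products are written as integrals over $\mathbb{T}$, the $2n$ terms of each operator in \eqref{YZ} and \eqref{comm} contribute equally, by $W$-invariance. The case $m=0$ thus says that $\langle f,Yg\rangle=\langle Yf,g\rangle$, and the case $m=1$ says that $\langle Zf,g\rangle-\langle f,Zg\rangle=(q-1)^{-1}\langle[Y,X]f,g\rangle$.
\end{proof}

By the two lemmas, $Yp_\lambda-E_\lambda p_\lambda$ lies in the span of the $m_\mu$ with $\mu<\lambda$ and is orthogonal to that span. The $E_\lambda$ are pairwise distinct by our assumption on $q$ and $t$. Hence
\begin{equation}\label{eigen}
Yp_\lambda=E_\lambda p_\lambda,\qquad \langle p_\lambda,p_\mu\rangle=0\quad(\lambda\ne\mu).
\end{equation}
Write $Xp_\lambda=\sum_\mu X_{\lambda\mu}p_\mu$. As $X$ is real on $\mathbb{T}$,
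\begin{equation}\label{Xsym}
X_{\lambda\mu}\|p_\mu\|^2=X_{\mu\lambda}\|p_\lambda\|^2 .
\end{equation}
Let $\prec$ be the lexicographic order, a well-ordering of $\Lambda$ that refines $<$. In the basis $\{p_\lambda\}$ the operators $Z$ and $Z^*$ are triangular in opposite directions, both with diagonal $\zeta_\lambda$. Since $[Y,X]p_\lambda=\sum_\mu(E_\mu-E_\lambda)X_{\lambda\mu}p_\mu$, Eq.~\eqref{adjoint} splits into
\begin{subequations}
\begin{align}
Zp_\lambda&=\zeta_\lambda p_\lambda+\sum_{\mu\prec\lambda}\frac{E_\mu-E_\lambda}{q-1}X_{\lambda\mu}\,p_\mu,\label{lower}\\
Z^*p_\lambda&=\zeta_\lambda p_\lambda-\sum_{\mu\succ\lambda}\frac{E_\mu-E_\lambda}{q-1}X_{\lambda\mu}\,p_\mu.\label{raise}
\end{align}
\end{subequations}

\section{Pieri formula}\label{sec4}
We first translate \eqref{pieri} to the monic basis. For $\lambda,\lambda+e_j\in\Lambda$, Eq.~\eqref{C} gives
\[
\frac{C_{\lambda+e_j}}{C_\lambda}=\frac{at^{n-j}}{(1-abz_j)(1-acz_j)}
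\prod_{k<j}\frac{qz_j-tz_k}{qz_j-z_k}\prod_{k>j}\frac{z_k-z_j}{z_k-tz_j}.
\]
The values $v_j^\pm(\lambda)C_{\lambda\pm e_j}/C_\lambda$ that \eqref{pieri} predicts for $X_{\lambda,\lambda\pm e_j}$ are therefore, respectively,
\begin{subequations}
\begin{align}
A_j(\lambda)&=\prod_{k<j}\theta(z_k/z_j),\label{A}\\
B_j(\lambda)&=(1-z_j)\Bigl(1-\frac{abz_j}q\Bigr)\Bigl(1-\frac{acz_j}q\Bigr)\Bigl(1-\frac{bcz_j}q\Bigr)\prod_{k>j}\theta(z_j/z_k),\label{B}
\end{align}
\end{subequations}
where
\[
\theta(y)=\frac{(1-y/t)(1-ty/q)}{(1-y)(1-y/q)}.
\]
We shall also use three sums for $\pi_j=\pi_j(z;s)$:
\begin{equation}\label{sums}
\sum_j z_j\pi_j=\sum_j z_j,\qquad \sum_j\pi_j=\frac{1-s^n}{1-s},\qquad \sum_j\frac{\pi_j}{z_j}=s^{n-1}\sum_j\frac1{z_j}.
\end{equation}
They follow on expanding the partial fraction decomposition
\[
\prod_k\frac{y-sz_k}{y-z_k}=1+(1-s)\sum_j\frac{z_j\pi_j}{y-z_j}
\]
to first order at $y=\infty$ and at $y=0$.

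We prove \eqref{pieri} by induction on $n$. A prime marks an object in the variables $x_2,\ldots,x_n$, with the same parameters $q,t,a,b,c$. In particular $\lambda'=(\lambda_2,\ldots,\lambda_n)$, and the numbers associated with $\lambda'$ are $z_2,\ldots,z_n$. For $n=1$ the primed operators are zero, $p_{\lambda'}=1$, and the induction hypothesis is empty.

\subsection{Removing the first particle}\label{sec41}
As $x_1\to\infty$, we have $V_j(x^\epsilon)\to V_j'(x^\epsilon)$ for $j\ge2$, while $V_1(x^{-1})\to t^{1-n}$ and $x_1V_1(x)\to-abct^{n-1}/q$. So if $f\in\mathcal{P}$ has the form $x_1^mg+O(x_1^{m-1})$ with $g\in\mathcal{P}'$, then
\begin{equation}\label{leading}
\begin{aligned}
Yf&=x_1^m\bigl(Y'+t^{1-n}(q^{-m}-1)\bigr)g+O(x_1^{m-1}),\\
Zf&=x_1^m\bigl(Z'-abct^{n-1}(q^m-1)/q\bigr)g+O(x_1^{m-1}).
\end{aligned}
\end{equation}
The coefficient of $x_1^{\lambda_1}$ in $p_\lambda$ is thus an eigenfunction of $Y'$ with leading term $m_{\lambda'}$. Since $Y'$ has simple spectrum,
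\begin{equation}\label{plead}
p_\lambda=x_1^{\lambda_1}p_{\lambda'}+O(x_1^{\lambda_1-1}).
\end{equation}

Let $\mu\prec\lambda$, and suppose first that $\mu_1=\lambda_1$. Take the coefficient of $x_1^{\lambda_1}$ in \eqref{lower}, using \eqref{leading} and \eqref{plead}, and compare the result with \eqref{lower} for $Z'p_{\lambda'}$. As $E_\mu-E_\lambda=E'_{\mu'}-E'_{\lambda'}\ne0$, we obtain
\[
X_{\lambda\mu}=X'_{\lambda'\mu'}.
\]
By induction this vanishes unless $\mu=\lambda-e_j$ with $j\ge2$. In that case it equals $B_j(\lambda)$, because \eqref{B} then does not involve $z_1$.

Suppose next that $\mu_1<\lambda_1$. By \eqref{plead}, $Xp_\mu-p_{\mu+e_1}$ has degree at most $\mu_1$ in $x_1$, so it is a combination of the $p_\nu$ with $\nu_1\le\mu_1$. Hence $X_{\mu\lambda}=\delta_{\lambda,\mu+e_1}$.

In view of \eqref{Xsym}, we have shown that $X_{\lambda\mu}=0$ unless $\mu=\lambda$ or $\mu=\lambda\pm e_j$ for some $j$, and that
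\[
X_{\lambda,\lambda+e_1}=1=A_1(\lambda),\qquad X_{\lambda,\lambda-e_j}=B_j(\lambda)\quad(j\ge2).
\]

\subsection{Raising coefficients}\label{sec42}
The coefficients $X_{\lambda,\lambda+e_j}$ depend only on the top homogeneous components $M_\lambda(x)=\lim_{R\to\infty}R^{-|\lambda|}p_\lambda(Rx)$, where $|\lambda|=\sum_j\lambda_j$. By triangularity these form a basis of the symmetric polynomials. (They are the Macdonald polynomials, and this subsection reproves the one-box case of Macdonald's Pieri rule \cite[Ch.~VI.6]{mac:symmetric}.) Put
\[
S=x_1+\cdots+x_n,\qquad D=t^{1-n}\sum_j\pi_j(x;t)T_j^{-1}.
\]
As $R\to\infty$, we have $V_j(Rx)\to0$ and $V_j((Rx)^{-1})\to t^{1-n}\pi_j(x;t)$. So \eqref{eigen}, the middle sum in \eqref{sums}, and the expansion of $Xp_\lambda$ give
\begin{equation}\label{top}
DM_\lambda=\Bigl(\sum_kz_k^{-1}\Bigr)M_\lambda,\qquad SM_\lambda=\sum_jX_{\lambda,\lambda+e_j}M_{\lambda+e_j}.
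\end{equation}
Expand in powers of $1/x_1$:
\begin{align*}
M_\lambda&=x_1^{\lambda_1}M_{\lambda'}+x_1^{\lambda_1-1}N_\lambda+\cdots,\\
D&=t^{1-n}T_1^{-1}+D'+\frac{1-t}{x_1}\Bigl(t^{1-n}S'T_1^{-1}-\frac{[D',S']}{t(q^{-1}-1)}\Bigr)+\cdots,
\end{align*}
where $N_\lambda$ is a symmetric polynomial in $x_2,\ldots,x_n$. The coefficient of $x_1^{\lambda_1-1}$ in the first equation of \eqref{top} and that of $x_1^{\lambda_1}$ in the second read
\begin{subequations}
\begin{gather}
\Bigl(\sum_{k=1}^n\frac1{z_k}-\frac q{z_1}-D'\Bigr)N_\lambda=(1-t)\Bigl(\frac{S'}{z_1}-\frac{[D',S']}{t(q^{-1}-1)}\Bigr)M_{\lambda'},\label{sub1}\\
S'M_{\lambda'}+N_\lambda-N_{\lambda+e_1}=\sum_{j\ge2}X_{\lambda,\lambda+e_j}M_{\lambda'+e_j}.\label{sub2}
\end{gather}
\end{subequations}
Fix $j\ge2$ with $\lambda+e_j\in\Lambda$, put $y=z_1/z_j<q$, and compare coefficients of $M_{\lambda'+e_j}$. In $S'M_{\lambda'}$ this coefficient is $A_j'=\prod_{2\le k<j}\theta(z_k/z_j)$, by induction. On the right of \eqref{sub1} it is therefore $(1-t)(1-y/t)A_j'/z_1$, while the operator on the left multiplies $M_{\lambda'+e_j}$ by $(1-q)(1-y/q)/z_1$. So the coefficient in $N_\lambda$ is $r(y)A_j'$, where
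\[
r(y)=\frac{(1-t)(1-y/t)}{(1-q)(1-y/q)}.
\]
Replacing $\lambda$ by $\lambda+e_1$ changes $y$ to $qy$. Hence \eqref{sub2} yields
\[
X_{\lambda,\lambda+e_j}=\bigl(1+r(y)-r(qy)\bigr)A_j'=\theta(y)A_j'=A_j(\lambda).
\]

\subsection{Evaluation at $\tau$}\label{sec43}
Only $X_{\lambda\lambda}$ and $X_{\lambda,\lambda-e_1}$ remain unknown. That is,
\begin{equation}\label{almost}
XP_\lambda=X_{\lambda\lambda}P_\lambda+\sum_{j,\pm}v_j^\pm(\lambda)P_{\lambda\pm e_j}+\eta_\lambda P_{\lambda-e_1}
\end{equation}
for some number $\eta_\lambda$, the last term being absent if $\lambda-e_1\notin\Lambda$.

At $x=\tau$, all the coefficients $V_j(x^\epsilon)$ are regular, and all but $V_1(\tau)$ vanish. Indeed, $u(t\tau_j)=u(\tau_{j-1})$ for $j>1$ and $u(t/\tau_j)=u(\tau_{j+1})$ for $j<n$, while $1-a/\tau_n=0$. The product for $V_1(\tau)$ telescopes by \eqref{pair}, giving
\[
\kappa:=(1-q\tau_1^2)V_1(\tau)=t^{1-n}\,\frac{1-t^n}{1-t}\,(1-b\tau_1)(1-c\tau_1).
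\]
By \eqref{YZ}--\eqref{adjoint}, every $f\in\mathcal{P}$ therefore satisfies
\begin{equation}\label{attau}
(Zf)(\tau)=\tau_1(Yf)(\tau),\qquad (Z^*f)(\tau)=\frac{(Yf)(\tau)+\kappa f(\tau)}{q\tau_1}.
\end{equation}
On the other hand, expanding the quadratic factors of $v_j^\pm$ and applying \eqref{sums} gives
\begin{equation}\label{vsums}
\sum_j\frac{v_j^-(\lambda)}{z_j}=\tau_1E_\lambda-\zeta_\lambda,\qquad
\sum_j\frac{v_j^+(\lambda)}{qz_j}=\frac{E_\lambda+\kappa}{q\tau_1}-\zeta_\lambda .
\end{equation}
Put $\phi_\lambda=P_\lambda(\tau)$. Multiply \eqref{lower} and \eqref{raise} by $C_\lambda$ and evaluate at $\tau$, noting that $E_{\lambda\mp e_j}-E_\lambda=(q^{\pm1}-1)/z_j$. By \eqref{almost}--\eqref{vsums}, the outcome is
\begin{subequations}
\begin{align}
\sum_j z_j^{-1}v_j^-(\lambda)\,(\phi_\lambda-\phi_{\lambda-e_j})&=z_1^{-1}\eta_\lambda\phi_{\lambda-e_1},\label{L}\\
\sum_j z_j^{-1}v_j^+(\lambda)\,(\phi_{\lambda+e_j}-\phi_\lambda)&=0.\label{R}
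\end{align}
\end{subequations}

These equations force $\phi\equiv1$. We have $\phi_0=1$; let $\mu\ne0$ and assume that $\phi_\nu=1$ for all $\nu\prec\mu$. If $\mu-e_1\in\Lambda$, take $\lambda=\mu-e_1$ in \eqref{R}. Every label other than $\mu$ that occurs precedes $\mu$, and $v_1^+(\lambda)\ne0$, so $\phi_\mu=1$. If $\mu-e_1\notin\Lambda$, take $\lambda=\mu$ in \eqref{L}. The right-hand side is absent, and $\sum_jv_j^-(\mu)/z_j\ne0$ by \eqref{sign}, so again $\phi_\mu=1$.

Now \eqref{L} shows that $\eta_\lambda=0$, and evaluating \eqref{almost} at $\tau$ gives
\[
X_{\lambda\lambda}=X(\tau)-\sum_{j,\pm}v_j^\pm(\lambda).
\]
This proves \eqref{pieri} and completes the induction.

\begin{remark}
The vanishing of the fourth Askey-Wilson parameter enters through the boundedness of $x_jV_j(x)$ at infinity. With a fourth factor in the numerator of $V_j$, the operator $Z$ would not be triangular. The argument is thus specific to the Morse model and does not replace the proofs cited in Section \ref{sec1} for general Macdonald-Koornwinder polynomials.
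\end{remark}

\section{Plancherel weights}\label{sec5}
By \eqref{eigen}, what remains of \eqref{ortho} is the identity $h_\lambda\|p_\lambda\|^2=1$, where
\begin{align*}
h_\lambda:=\Delta_\lambda C_\lambda^2={}&\Delta_0\prod_j\frac1{(qt^{n-j},abt^{n-j},act^{n-j},bct^{n-j})_{\lambda_j}}\\
&\times\prod_{j<k}\frac{(t^{k-j},qt^{k-j})_{\lambda_j-\lambda_k}}{(t^{k-j+1},qt^{k-j-1})_{\lambda_j-\lambda_k}}.
\end{align*}

\subsection{Ratios of norms}
Raising $\lambda_j-\lambda_k$ by one divides the factor labeled $j<k$ by $\theta(qz_j/z_k)$, and lowering it by one multiplies that factor by $\theta(z_j/z_k)$. Comparison with \eqref{A}, \eqref{B} and \eqref{Xsym} shows that
\[
\frac{h_{\lambda+e_j}}{h_\lambda}=\frac{A_j(\lambda)}{B_j(\lambda+e_j)}=\frac{\|p_\lambda\|^2}{\|p_{\lambda+e_j}\|^2}\qquad(\lambda,\lambda+e_j\in\Lambda).
\]
Hence $h_\lambda\|p_\lambda\|^2$ does not depend on $\lambda$. This already makes $\boldsymbol{F}$ a positive multiple of a unitary map, which suffices for all assertions about $H$ in Theorem \ref{main:thm}.

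\subsection{Normalization}
To see that the constant is $1$, put $\rho_0=(n,\ldots,2,1)$ and let $\lambda=m\rho_0$ with $m\to\infty$. In $h_\lambda$, the product over $k>j$ telescopes in the limit to $(t,qt^{n-j})_\infty/(t^{n-j+1},q)_\infty$, so $h_\lambda\to1$. It remains to show that $\|p_\lambda\|\to1$, for which we follow the method of \cite{rui:factorized,die:asymptotics}.

Write $Jf=\sum_{w\in W}\operatorname{sign}(w)\,w(f)$, and let $\delta=Jx^{\rho_0}$ be the Weyl denominator of type $C_n$. Then $(2\pi)^n\hat\Delta=|\delta G|^2$ on $\mathbb{T}$, where
\[
G=\prod_j\frac{(qx_j^{-2})_\infty}{(a/x_j,b/x_j,c/x_j)_\infty}\prod_{j<k}\frac{(qx_k/x_j,q/(x_jx_k))_\infty}{(tx_k/x_j,t/(x_jx_k))_\infty}.
\]
The function $|G|$ is $W$-invariant. Both $G$ and $1/G$ are power series in the variables $x_2/x_1,\ldots,x_n/x_{n-1},1/x_n$, with constant term $1$, that converge absolutely on $\mathbb{T}$. Set $\Psi_\lambda=\delta^{-1}J(x^{\lambda+\rho_0}/G)$. For every $W$-invariant $f$ of finite norm, unfolding the sum over $W$ gives
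\begin{equation}\label{unfold}
\langle f,\Psi_\lambda\rangle=\frac1{(2\pi)^n}\int_{\mathbb{T}}x^{-\lambda-\rho_0}\,\delta\,f\,G\,\mathrm{d}\xi .
\end{equation}
If $\mu\le\lambda$, then $x^{-\lambda-\rho_0}\delta\,p_\mu$ is a polynomial in the variables just listed, with constant term $1$ if $\mu=\lambda$ and $0$ otherwise. By \eqref{unfold}, the orthogonal projection of $\Psi_\lambda$ onto $\mathcal{P}_\lambda=\operatorname{span}\{p_\mu\mid\mu\le\lambda\}$ is therefore $p_\lambda/\|p_\lambda\|^2$, and
\[
\|p_\lambda\|^{-2}=\|\Psi_\lambda\|^2-\operatorname{dist}(\Psi_\lambda,\mathcal{P}_\lambda)^2 .
\]

Taking $f=\Psi_\lambda$ in \eqref{unfold} and applying the Riemann-Lebesgue lemma to the terms with $w\ne1$, we find
\[
\|\Psi_\lambda\|^2=\sum_{w\in W}\frac{\operatorname{sign}(w)}{(2\pi)^n}\int_{\mathbb{T}}x^{(m+1)(w\rho_0-\rho_0)}\frac{G}{w(G)}\,\mathrm{d}\xi\longrightarrow1 .
\]
Next, replace $1/G$ in $\Psi_\lambda$ by a fixed partial sum that is uniformly within $\varepsilon$ of it. This changes $\Psi_\lambda$ by at most $\varepsilon|W|^{1/2}\max_{\mathbb{T}}|G|$ in norm, for every $m$. For large $m$, the new function is a combination of Weyl characters $\delta^{-1}Jx^{\mu+\rho_0}$ with $\mu\in\Lambda$ and $\mu\le\lambda$, so it lies in $\mathcal{P}_\lambda$. Thus $\operatorname{dist}(\Psi_\lambda,\mathcal{P}_\lambda)\to0$ and $\|p_\lambda\|\to1$. This establishes \eqref{ortho} and completes the proof of Theorem \ref{main:thm}.

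\end{document}
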